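\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title{The sharp threshold for a generic simplex in vector spaces over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d$ above an absolute constant, we determine the exact exponent at which a subset of $\F_p^d$ must contain a prescribed generic $d$-simplex. Every set of size $Cp^{d-1/2}$ contains a copy, and for each such simplex some set of size $p^{d-1/2-o(1)}$ does not. For generic $(d-1)$-simplices in high dimension, size $p^{d-3/4+\eps}$ suffices. The proof reduces the count of simplices to the distribution of the set among parallel hyperplanes and concentric spheres, where sum-product estimates apply.
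\end{abstract}

\tableofcontents

\section{Introduction}

Bourgain (\cite{B86}) proved that a set of positive upper density in $\mathbb R^d$ contains all large dilates of any simplex of dimension less than $d$. Hart and Iosevich (\cite{HI}) found that over a finite field much sparser sets have the corresponding property, and asked how large $E\subset\F_q^d$ must be to contain a prescribed $k$-simplex. They showed that $|E|\ge Cq^{\frac{kd}{k+1}+\frac k2}$ suffices when $d>\binom{k+1}2$. Vinh (\cite{V}) obtained the exponent $\frac{d-1}2+k$ for $d\ge2k$, and Iosevich and Parshall (\cite{IP}) extended this to distance graphs. Parshall (\cite{P}) reached all $d>k$, with the exponent $d-\frac{d-k}{k+1}$. None of these results covers $k=d$, where a facet determines the last vertex up to a reflection.

More is known if one asks only for a positive proportion of all simplices, so that the simplices found may depend on $E$. Chapman, Erdo\u gan, Hart, Iosevich and Koh (\cite{CEHIK}) obtained $\frac{d+k}2$, which for $k=1$ is the Kloosterman sum exponent of Iosevich and Rudnev (\cite{IR}). Bennett, Hart, Iosevich, Pakianathan and Rudnev (\cite{BHIPR}) obtained $d-\frac{d-1}{k+1}$. Pham, Shen and Xue (\cite{PSX2}) recently improved this for $2\le k<d$, with a sharp result when $d-k$ is odd. Here we return to the original question, in which the simplex is chosen first.

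Throughout, $q$ is an odd prime power and $p$ is an odd prime. The space $V=\F_q^d$ carries a nondegenerate symmetric bilinear form $x\cdot y$, for instance the usual one, and $\|x\|=x\cdot x$. A rigid motion is a map $g(x)=g_0x+g(0)$ with $g_0\in O(V)$.

\begin{definition}
A $k$-simplex is a tuple $\Delta=(v_0,\dots,v_k)$ whose Gram matrix $S=((v_i-v_0)\cdot(v_j-v_0))_{1\le i,j\le k}$ is invertible. Its copies are its images under rigid motions. We write $\ex(\Delta,V)$ for the largest size of a subset of $V$ containing no copy. For $E\subset V$ we put
$$\alpha=q^{-d}|E|,\qquad f=\alpha^{-1}1_E,\qquad \Lambda(E)=\E_g\prod_{i=0}^kf(gv_i),$$
where $\E_g$ is the average over rigid motions.
\end{definition}

Thus $\Lambda(E)$ is the number of copies in $E$ divided by the statistically expected number. By Witt's theorem, the copies are exactly the tuples with the same mutual distances as $\Delta$.

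\begin{definition}
Let $Q=S^{-1}$. The simplex is \emph{generic} if every square submatrix of $Q$ is invertible, and so is
\begin{equation}\label{border}
\begin{pmatrix}Q_{DD}&Q_{DB}\\Q_{BD}&0\end{pmatrix}
\end{equation}
for all disjoint $B,D\subset\{1,\dots,k\}$ with $|B|\le|D|$.
\end{definition}

Over any field, each of these determinants is a nonzero polynomial in the symmetric matrix $Q$. Hence all but a proportion $O_k(q^{-1})$ of Gram matrices are generic. We can now state our main theorem.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and let $\Delta$ be a generic $d$-simplex in $V=\F_p^d$. Then
$$p^{d-\frac12-o(1)}\le\ex(\Delta,V)\le C_d\,p^{d-\frac12},$$
where $o(1)\to0$ as $p\to\infty$, uniformly in $\Delta$. Moreover, if $|E|\ge2p^{d-\frac12}$, then
$$\Lambda(E)=1+O_d\bigl(p^{d-\frac12}/|E|\bigr).$$
\end{theorem}

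The lower bound holds for every $d$-simplex with $d\ge3$, generic or not. If $\Delta$ is the reduction of a fixed generic rational simplex, then $\ex(\Delta,V)$ has order exactly $p^{d-1/2}$.

\begin{theorem}\label{odd}
Let $\eps>0$, let $d\ge d_0(\eps)$, and let $\Delta$ be a generic $(d-1)$-simplex in $\F_p^d$. If $|E|\ge p^{d-\frac34+\eps}$, then $\Lambda(E)=1+o(1)$.
\end{theorem}

The exponent of \cite{P} in this case is $d-\frac1d$. Both theorems pass to arbitrary ambient dimension, where they give exponents below $\frac{d+k}2$.

\begin{corollary}\label{all}
Let $\Delta$ be a generic $k$-simplex in $V=\F_p^d$.
\begin{enumerate}
\item[(i)] If $k\ge d_0$ and the orthogonal complement of $\Delta$ is a sum of hyperbolic planes, then
$$p^{\frac{d+k-1}2-o(1)}\le\ex(\Delta,V)\le C_d\,p^{\frac{d+k-1}2}.$$
\item[(ii)] If $k\ge d_0(\eps)$ and $d-k$ is odd, then $\ex(\Delta,V)\le C_{d,\eps}\,p^{\frac{d+k}2-\frac14+\eps}$.
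\end{enumerate}
\end{corollary}

The method also identifies the only possible obstructions, over every finite field of odd order and almost down to the size of a hyperplane.

\begin{theorem}\label{structure}
Let $\eps>0$, let $d\ge d_0(\eps)$, and let $\Delta$ be a generic simplex of dimension $d$ or $d-1$ in $\F_q^d$. Suppose that $|E|\ge q^{d-1+\eps}$ and that no hyperplane or sphere contains more than $q^{-\frac12-\eps}|E|$ points of $E$. Then $\Lambda(E)=1+O_{d,\eps}(q^{-1})$.
\end{theorem}

These results do not settle every case of the question in \cite{HI}. The constant $d_0$ is large, the regular simplex is not generic, and we do not treat non-split complements of even dimension. We do not know whether $\frac34$ is optimal over prime fields. An example at the end of Section \ref{lower} shows that no larger constant is possible over $\F_{p^2}$.

The proof has three ingredients. First, we rotate a bounded number of vertices about the face spanned by the others. For a generic simplex the centres of rotation are independent, and this suppresses every tuple of frequencies that does not lie on one line. Second, we bound the resulting quadratic sums in $\ell^1$ with no loss of $p^\eps$. The inputs here are the trilinear estimates of Petridis and Shparlinski (\cite{PS}) and of Bourgain (\cite{B09}). Third, the lower bound comes from a greedy construction on many scales, in the spirit of the quasi-tilings of Ornstein and Weiss (\cite{OW}). The passage to Corollary \ref{all} is the extraction argument of Pham, Shen and Xue (\cite{PSX1}, \cite{PSX2}).

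\section{Preliminaries and Definitions}

Let $\chi$ be a nontrivial additive character of $\F_q$, with $\chi(x)=e^{2\pi ix/p}$ when $q=p$. If $R$ is an invertible $n\times n$ matrix, then Cauchy--Schwarz and Plancherel give
\begin{equation}\label{bil}
\Bigl|\sum_{x,y\in\F_q^n}u(x)v(y)\chi(x^TRy)\Bigr|^2\le q^{n}\sum_x|u(x)|^2\sum_y|v(y)|^2.
\end{equation}

Let $\cS$ be the $(d+1)$-dimensional space of functions $\gamma(x)=\xi\cdot x+t\|x\|$, which we also write as $\gamma=(\xi,t)$. The level sets of a nonzero $\gamma$ are parallel hyperplanes or concentric spheres, and $|\E_x\chi(\gamma(x))|\le q^{-d/2}$ by the evaluation of Gauss sums. Hence, for $d\ge4$, a level set has at most $2q^{d-1}$ points, and a joint level set of two independent members of $\cS$ has at most $2q^{d-2}$ points.

For $F:V\to\mathbb C$ put $\widehat F(\gamma)=\E_xF(x)\chi(-\gamma(x))$. Then
\begin{equation}\label{bessel}
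\sum_{\gamma\in\cS}|\widehat F(\gamma)|^2=q\,\E|F|^2,\qquad
\sum_{\gamma\in\Gamma}|\widehat F(\gamma)|^2\le2\,\E|F|^2\quad\text{if }|\Gamma|\le q^{d/2}.
\end{equation}
The first relation is Plancherel for each $t$. The second holds because the Gram matrix of the functions $\chi(\gamma)$, $\gamma\in\Gamma$, has absolute row sums at most $2$. For $F$ on $V^I$ we define $\widehat F$ on $\cS^I$ in the same way. The \emph{rank} of $\gamma\in\cS^I$ is the dimension of the span of its entries.

In a nondegenerate space of dimension $n\ge3$, every sphere has $\approx q^{n-1}$ points, and its uniform probability measure has Fourier transform $O(q^{1-n/2})$ at nonzero frequencies. This remains true if the origin is removed. We need a version for tuples.

\begin{lemma}\label{orbit}
Let $w_1,\dots,w_\rho$ be independent vectors in a nondegenerate space $U$ of dimension $n\ge2\rho^2+2\rho+2$. The orbit of this tuple under $O(U)$ has $\approx q^{\rho n-\binom{\rho+1}2}$ elements. If $|F|\le1$, the average of $F$ over the orbit equals
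$$q^{\binom{\rho+1}2}\,\E_{x\in U^\rho}F(x)\,1[x_i\cdot x_j=w_i\cdot w_j\text{ for all }i,j]+O(q^{\rho^2+\rho-n/2}).$$
\end{lemma}

\begin{proof}
By Witt's theorem, the orbit consists of the independent tuples with the given Gram matrix. Detect the $\binom{\rho+1}2$ equations with characters. Every nontrivial term is a Gauss sum of rank at least $n$, so the number of solutions is $q^{\rho n-\binom{\rho+1}2}(1+O(q^{\binom{\rho+1}2-n/2}))$. Only $O(q^{(\rho-1)(n+1)})$ tuples are dependent.
\end{proof}

\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $d$ and on other fixed parameters, but never on $q$, $E$ or $\Delta$. We assume that $q$ is large and that $v_0=0$. For a function $\mu$ on $\F_q$, the norms $\|\mu\|_r$ use counting measure, and $\widehat\mu(z)=\sum_x\mu(x)\chi(xz)$.

\section{Proof of the main results}

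For nonzero $\phi\in\cS$ define
$$\pi_\phi(b)=\frac{|\{x\in E:\phi(x)=b\}|}{|E|},\qquad \mu_\phi=\frac12\Bigl(\pi_\phi-\frac1q\Bigr).$$
Then $\mu_\phi$ has sum zero, and $|\mu_\phi|$ is dominated by the probability measure $\frac12(\pi_\phi+\frac1q)$, whose values are at most $2/(\alpha q)$.

Call a quadratic polynomial $\Theta$ in $N$ variables \emph{admissible} if all square submatrices of the symmetric matrix of its quadratic part are invertible. For $\|\mu\|_1\le1$ put
\begin{equation}\label{Psi}
\Psi(t)=\sum_{b\in\F_q^N}\mu(b_1)\cdots\mu(b_N)\chi(t\Theta(b)),\qquad
\cM_N(\mu)=\max_{\Theta\text{ admissible}}\ \sum_{t\ne0}|\Psi(t)|.
\end{equation}
Fixing some variables preserves admissibility, so $\cM_N(\mu)$ does not increase with $N$. By \eqref{bil},
\begin{equation}\label{easy}
|\Psi(t)|\le\bigl(q^{1/2}\|\mu\|_2^2\bigr)^n\qquad(t\ne0,\ 2n\le N).
\end{equation}

The geometric part of the argument is the following reduction to one dimension.

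\begin{theorem}\label{reduction}
Let $\eps>0$, $N\ge2$ and $d\ge d_0(\eps,N)$. Let $\Delta$ be a generic $k$-simplex with $a:=d-k\in\{0,1\}$, and let $\alpha\ge q^{\eps-1}$. There is a set $\Xi$ of pairwise independent nonzero elements of $\cS$ such that
$$|\Lambda(E)-1|\lesssim q^{-1}+q^{-a/2}\sum_{\phi\in\Xi}\cM_N(\mu_\phi),\qquad
\sum_{\phi\in\Xi}\|\mu_\phi\|_2^2\le\frac1{\alpha q}.$$
\end{theorem}

The arithmetic part consists of two lemmas, proved in Sections \ref{sums} and \ref{lower}. For $z\in\F_p$, let $\langle z\rangle$ be the distance from $z/p$ to the nearest integer.

\begin{lemma}\label{oned}
Let $|\mu|\le\lambda$, where $\lambda$ is a probability measure on $\F_p$.
\begin{enumerate}
\item[(a)] If $\|\lambda\|_\infty\le p^{-1/2}$ and $N\ge10800$, then $\cM_N(\mu)\lesssim p^{1/2}\|\mu\|_2^2$.
\item[(b)] If $0<\eps<\frac1{10}$, $\|\lambda\|_\infty\le p^{-1/4-\eps}$ and $N\ge N_0(\eps)$, then $\cM_N(\mu)\lesssim p^{1/2-\eps}$.
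\end{enumerate}
\end{lemma}

\begin{lemma}\label{isotropic}
Fix $s$ and $\eta>0$. For any $c_1,\dots,c_s\in\F_p$ there is $A\subset\F_p$ with $|A|\ge p^{1/2-o(1)}$ such that $\langle c_jxy\rangle\le\eta$ for all $x,y\in A$ and all $j$. The $o(1)$ is uniform in the $c_j$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\ge2p^{-1/2}$. Lemma \ref{oned}(a) applies to every $\mu_\phi$. Theorem \ref{reduction} with $\eps=\frac12$ therefore gives $|\Lambda(E)-1|\lesssim p^{-1/2}\alpha^{-1}$. This proves the asymptotic formula and the upper bound.

If $(x_0,\dots,x_d)$ is a copy of $\Delta$, then the vectors $x_i-x_0$ form a basis with Gram matrix $S$. So for every $\xi\in V$,
\begin{equation}\label{parseval}
\|\xi\|=\sum_{i,j}Q_{ij}(a_i-a_0)(a_j-a_0),\qquad a_i=\xi\cdot x_i.
\end{equation}
Apply Lemma \ref{isotropic} to the entries of $Q$, with $\eta=1/(16d^2)$. If all $a_i$ lie in $A$, the right side $z$ of \eqref{parseval} satisfies $\langle z\rangle\le\frac14$. Choose $\xi$ with $\|\xi\|=\frac{p-1}2$. Then $\{x:\xi\cdot x\in A\}$ has $p^{d-1}|A|$ points and contains no copy of $\Delta$.

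If $DQ$ is the reduction of a fixed integer matrix for a fixed positive integer $D$, we may instead take $D\|\xi\|=\frac{p-1}2$ and $A=\{1,\dots,\lfloor c\sqrt p\rfloor\}$ with $c$ small. This removes the $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Here $\|\mu_\phi\|_2^2\le q^{-1/2-\eps}$. By \eqref{easy}, $\cM_{2n}(\mu_\phi)\le q^{3/2-\eps(n-1)}\|\mu_\phi\|_2^2$. Take $n\ge1+3/\eps$ and apply Theorem \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
After decreasing $\eps$, we may assume that $\eps<\frac1{10}$ and $\alpha\ge2p^{\eps-3/4}$. Apply Theorem \ref{reduction} with $N=2n$, where $n$ is large in terms of $\eps$. Let
$$H_\phi=\{b:\pi_\phi(b)>p^{-3/5}\},\qquad E_\phi=E\cap\phi^{-1}(H_\phi),\qquad\eta=\eps/10.$$
Call $\phi$ heavy if $|E_\phi|\ge p^{-\eta}|E|$. Since $|H_\phi|\le p^{3/5}$, distinct $\phi,\phi'\in\Xi$ satisfy
$$|E_\phi\cap E_{\phi'}|\le2p^{d-4/5}\le p^{-1/20}|E|.$$
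By inclusion-exclusion, $\Xi$ cannot have $\lceil2p^\eta\rceil$ heavy elements. By Lemma \ref{oned}(b), the heavy elements contribute $O(p^{\eta-\eps})$ to the bound for $|\Lambda(E)-1|$.

For any other $\phi$, write $\mu_\phi=\mu'+\mu''$, where $\mu'$ is the restriction to $H_\phi$. Then $\|\mu'\|_1\le p^{-\eta}$ and $\|\mu''\|_2\le p^{-3/10}$. Expand $\Psi(t)$ accordingly. A term with at least $n/10$ factors $\mu'$ is at most $p^{-\eta n/10}$. By \eqref{bil}, any other term is at most $p^{\frac n2-\frac3{10}\cdot\frac{19n}{10}}=p^{-7n/100}$. Hence $|\Psi(t)|\lesssim p^{-8}$ for $t\ne0$. Also $|\Psi(t)|\le\|\mu_\phi\|_1^4\le p^2\|\mu_\phi\|_2^4$. The geometric mean of these bounds gives $\cM_N(\mu_\phi)\lesssim p^{-2}\|\mu_\phi\|_2^2$, and the sum over $\phi$ is $O(p^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
We follow \cite{PSX1} and \cite{PSX2}. Let $V$ be the orthogonal sum of a hyperbolic plane and a space $V'\supset\Delta$. For isotropic $e\ne0$, each hyperplane $x\cdot e=c$ maps onto $e^\perp/\F_pe\cong V'$ with all distances preserved. Taking a preimage gives $\ex(\Delta,V)\ge p\ex(\Delta,V')$.

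Conversely, let $E\subset V$ contain no copy of $\Delta$. By \eqref{bil}, it has at most $|E|^2/p+p^{d/2}|E|$ pairs at distance zero. There are $\approx p^{d-2}$ isotropic directions, so for some $e$ only $O(|E|+p^{1-d}|E|^2)$ pairs have difference in $\F_pe$. By Cauchy--Schwarz, $E$ meets $\gtrsim\min(|E|,p^{d-1})$ lines parallel to $e$. One of the $p$ hyperplanes contains a proportion $1/p$ of these lines, and therefore
$$\min(|E|/p,\ p^{d-2})\lesssim\ex(\Delta,V').$$
So $\ex(\Delta,V)\approx p\ex(\Delta,V')$ whenever $\ex(\Delta,V')=o(p^{d-2})$. Now add hyperbolic planes one at a time, starting from dimension $k$ in (i) and from dimension $k+1$ in (ii).
\end{proof}

\subsection{Proof of Theorem \ref{reduction}: the count in terms of hyperplanes and spheres}

Fix $m=\lceil14/\eps\rceil+N+30$. A quantity is \emph{negligible} if it is $O(q^{C-cd})$, where $C,c>0$ depend only on $m$ and $\eps$. We take $d$ so large that all negligible quantities below are $O(q^{-10m})$.

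Write $g|_P$ for the restriction of $g$ to a linear subspace $P$. It includes the value $g(0)$. As long as there are spare dimensions, vertices can be added one at a time, as in \cite{HI} and \cite{P}. We prove the following form of this principle in Section \ref{pinning}.

\begin{lemma}\label{pin}
Let $0\le f\le q$ and $\E f=1$. Suppose that for $0\le l\le j$ the space $P_l=P+\operatorname{span}(w_1,\dots,w_l)$ is nondegenerate of dimension $\dim P+l\le d-10$. Then
$$\E\Bigl[\prod_{l=1}^jf(gw_l)\Bigm|g|_P\Bigr]=1+O(q^{-1})$$
outside an event of probability $O(q^{\dim P+8-d})$.
\end{lemma}

\medskip\noindent\textbf{Step 1: splitting the vertices.}
Let $B=\{1,\dots,m\}$ and $A=\{m+1,\dots,k\}$. Put
$$F_A(g)=f(g(0))\prod_{l\in A}f(gv_l),\qquad f_0=f-1.$$
By Jacobi's identity for complementary minors, all principal minors of $S$ are nonzero. Lemma \ref{pin} with $P=0$ gives $\E_gF_A\prod_{i\in J}f(gv_i)=1+O(q^{-1})$ for $J\subset B$ with $|J|\le m-10$. Indeed, the exceptional event contributes $O(q^{d-9}q^{8-d})$. Expanding $f=1+f_0$ on $B$, we obtain
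\begin{equation}\label{expand}
\Lambda(E)=1+O(q^{-1})+\sum_{I\subset B,\ |I|>m-10}\E_gF_A(g)\prod_{i\in I}f_0(gv_i).
\end{equation}
Fix such a set $I$.

Let $L=\operatorname{span}(v_l:l\in A)$ and $W=L^\perp$. Both are nondegenerate, and $\dim W=m+a$. For $i\in B$ write $v_i=c_i+u_i$, with $c_i\in L$ and $u_i\in W$. In terms of the dual basis $n_i=\sum_jQ_{ij}v_j$,
$$u_i=\sum_{j\in B}(Q_{BB}^{-1})_{ij}n_j,\qquad c_i=-\sum_{l\in A}(Q_{BB}^{-1}Q_{BA})_{il}v_l.$$
So the $u_i$ are independent, and by genericity so are the centres $c_i$.

Let $P=W+\operatorname{span}(c_i:i\in B)$, a space of dimension $2m+a$, and put $\nu=\E[F_A\mid g|_P]$. For $F:V^I\to\mathbb C$ define
$$\cP F(g)=\E_{h\in O(W)}F\bigl((g(c_i+hu_i))_{i\in I}\bigr).$$
This depends only on $g|_P$. Extend $h$ by the identity on $L$. Then $F_A(gh)=F_A(g)$, so the term of \eqref{expand} indexed by $I$ equals $\E[\nu\,\cP(f_0^{\otimes I})]$.

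We know that $\E\nu\lesssim1$. We claim that
\begin{equation}\label{dom}
\nu\lesssim\alpha^{-m}q^{11}\ \text{ outside an event $\Omega$ for which $\E[\nu1_\Omega]$ is negligible.}
\end{equation}
For $0\le l\le k-2m-10$ put $D=\{m+l+1,\dots,k\}$. The orthogonal complement of $P+\operatorname{span}(v_{m+1},\dots,v_{m+l})$ is
$$\Bigl\{\sum_{j\in D}b_jn_j:\ Q_{BD}b=0\Bigr\}.$$
Because \eqref{border} is invertible, this space is nondegenerate of dimension $|D|-m$. So Lemma \ref{pin} applies to $P$ and $v_{m+1},\dots,v_{k-m-10}$. Each of the other $m+11$ factors of $F_A$ is at most $\alpha^{-1}\le q$. The exceptional event has probability $O(q^{2m+9-d})$, and $\nu\le\alpha^{-d}\le q^{(1-\eps)d}$ everywhere. This proves \eqref{dom}.

\medskip\noindent\textbf{Step 2: a Fourier bound for $\cP$.}
Let $F$ be a sum of $q^{O_m(1)}$ functions $\bigotimes_{i\in I}F_i$ with $|F_i|\le q$. We claim that, up to a negligible error,
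\begin{equation}\label{var}
\E|\cP F|^2\lesssim\sum_{\operatorname{rank}\gamma\le1}|\widehat F(\gamma)|^2
+q^{3-2m}\sum_{\operatorname{rank}\gamma=2}|\widehat F(\gamma)|^2
+q^{6-3m}\sum_{\operatorname{rank}\gamma\ge3}|\widehat F(\gamma)|^2.
\end{equation}
Fix $h\in O(W)$ and two of the products, and put $z_i=hu_i-u_i$. With $T=g_0|_W$ and $y_i=gc_i$, consider
$$Y=\E_g\prod_{i\in I}F_i(y_i+Tu_i)\overline{F_i'(y_i+Thu_i)}.$$
Fix $i_0\in I$. Apply Lemma \ref{orbit} to a basis of $W$ together with the vectors $c_i-c_{i_0}$, $i\ne i_0$, and then to the basis alone. With negligible error, we may take the $y_i$ to be uniform in $V$ and independent of each other and of $T$, provided we insert the weight
$$\sum_{(\beta_{ij})_{i<j}}\ \sum_{\substack{w\in W^I\\ \sum w_i=0}}
\chi\Bigl(\sum_{i<j}\beta_{ij}\bigl(\|y_i-y_j\|-\|c_i-c_j\|\bigr)+\sum_iy_i\cdot Tw_i\Bigr).$$
This sum has $q^{O_m(1)}$ terms. If some $\beta_{ij}\ne0$, the term is negligible, by \eqref{bil} in the variables $y_i,y_j$. The remaining terms are $\E_T\prod_i\mathcal A_i$, where
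$$\mathcal A_i=\E_yF_i(y+Tu_i)\overline{F_i'(y+Thu_i)}\chi(y\cdot Tw_i).$$

Suppose that $w_i\notin\F_qz_i$. Then $|\mathcal A_i|$ is the modulus of the ordinary Fourier coefficient of $F_i\overline{F_i'(\cdot+Tz_i)}$ at $-Tw_i$. The pair $(Tz_i,Tw_i)$, or just $Tw_i$ if $z_i=0$, has density $O(q^3)$ with respect to uniform measure. Plancherel gives $\E_T|\mathcal A_i|^2\lesssim q^{7-d}$, so this term is also negligible.

We are left with $w_i=2t_iz_i$, where $\sum t_iz_i=0$. Since $\|y+Thu_i\|-\|y+Tu_i\|=2y\cdot Tz_i$, Plancherel now gives
$$\mathcal A_i=\sum_{\xi_i\in V}\widehat F_i(\xi_i,t_i)\overline{\widehat{F_i'}(\xi_i,t_i)}\,\chi(-\xi_i\cdot Tz_i).$$
The coefficients here have absolute sum at most $q^2$. The average $\E_T\chi(-\sum\xi_i\cdot Tz_i)$ equals $1$ if $\sum\xi_i\otimes z_i=0$. Otherwise it is negligible: apply Lemma \ref{orbit} and expand the Gram conditions in characters, so that each term either vanishes or is a Gauss sum of rank at least $d$.

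Let $r(h)$ be the number of $i\in I$ with $z_i=0$. Each $w$ arises from $q^{r(h)}$ tuples $(t_i)$. Hence, up to a negligible error,
$$Y=q^{-r(h)}\sum_{\gamma\in\cS^I:\ \sum\gamma_i\otimes z_i=0}\ \prod_{i\in I}\widehat F_i(\gamma_i)\overline{\widehat{F_i'}(\gamma_i)}.$$
Sum over all pairs of products and average over $h$. The left side becomes $\E|\cP F|^2$. The right side is at most $\sum_\gamma|\widehat F(\gamma)|^2\,\mathbb P_h(\sum\gamma_i\otimes z_i=0)$. The event in question says that $h$ fixes $\sum\ell(\gamma_i)u_i$ for every linear functional $\ell$ on $\cS$. These vectors form a space of dimension $\operatorname{rank}\gamma$. Lemma \ref{orbit} in $W$, with $\rho=2$ or $3$, now gives \eqref{var}.

\medskip\noindent\textbf{Step 3: removing the frequencies of rank one.}
Let $\Xi$ contain one generator of each line in $\cS$ that contains a nonzero $\gamma$ with $|\widehat f(\gamma)|\ge q^{-3m}$. Since $\E f^2=\alpha^{-1}\le q$, \eqref{bessel} gives $|\Xi|\le2q^{6m+1}$. For $\phi\in\Xi$ put
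$$f_\phi=\sum_{r\ne0}\widehat f(r\phi)\chi(r\phi)=2q\,\mu_\phi\circ\phi,\qquad
e_\phi=\sum_{r\ne0}|\widehat f(r\phi)|^2=4q\|\mu_\phi\|_2^2.$$
Then $|f_\phi|\le q$ and $\E|f_\phi|^2\le2e_\phi$. By \eqref{bessel}, $\sum_\Xi e_\phi\le2/\alpha$, which proves the second assertion of the theorem. Set
$$R=f_0^{\otimes I}-\sum_{\phi\in\Xi}f_\phi^{\otimes I}.$$
We claim that
\begin{equation}\label{rem}
\E|\cP R|^2\lesssim\alpha^{-m}q^{6-2m}.
\end{equation}

For $F=\psi^{\otimes I}$, the sum of $|\widehat F|^2$ over all tuples is $(q\E|\psi|^2)^{|I|}$. Over tuples of rank two it is $O(q^2(\E|\psi|^2)^{|I|})$. To see this, choose two entries that span, and apply the second part of \eqref{bessel} to each other entry. Moreover,
$$(\E|f_0|^2)^{|I|/2}+\sum_{\phi\in\Xi}(\E|f_\phi|^2)^{|I|/2}\lesssim\alpha^{-m/2}.$$
By the triangle inequality in $\ell^2$, the last two terms of \eqref{var} for $F=R$ are $O(\alpha^{-m}q^{6-2m})$.

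For the first term, we use $\widehat f_0(0)=0$ together with
$$\widehat f_0(\gamma)=\widehat f(\gamma)1[\gamma\ne0]+O(q^{-d/2}),\qquad
\widehat f_\phi(\gamma)=\widehat f(\gamma)1[\gamma\in\F_q^*\phi]+O(q^{1-d/2}).$$
Thus $\widehat R$ is negligible at the zero tuple and at each of the $q^{O_m(1)}$ tuples lying on a line of $\Xi$. There are at most $q^{d+m+1}$ other tuples of rank one. On these every factor $\widehat f_\phi(\gamma_i)$ is $O(q^{1-d/2})$, so the functions $f_\phi^{\otimes I}$ contribute negligibly. For $f_0^{\otimes I}$, only tuples with all entries nonzero matter. The first entry is then determined by the second up to $q$ choices, and its coefficient is at most $2q^{-3m}$. The contribution is $O(q^{1-6m}(q/\alpha)^m)=O(q^{-2m})$. This proves \eqref{rem}.

By Cauchy--Schwarz, \eqref{dom} and \eqref{rem}, up to a negligible error,
$$|\E[\nu\,\cP R]|\lesssim\bigl(\E[\nu|\cP R|^2]\bigr)^{1/2}\lesssim q^9(\alpha q)^{-m}\le q^{-1}.$$

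\medskip\noindent\textbf{Step 4: the terms of rank one.}
It remains to bound $\E[\nu\,\cP(f_\phi^{\otimes I})]$ for $\phi=(\xi,t_0)\in\Xi$. Put $\omega=g_0^{-1}(\xi+2t_0g(0))$ and let $\zeta$ be its component in $W$. Then
$$\phi(g(c_i+hu_i))=\kappa_i+h^{-1}\zeta\cdot u_i,\qquad\kappa_i=\phi(g(0))+\omega\cdot c_i+t_0\|v_i\|.$$

Consider first the event $\zeta=0$. We have $\omega=0$ with probability at most $q^{-d}$. Otherwise, given $g(0)$, the vector $\omega$ is uniform on a sphere with the origin removed, and so has density $O(q)$. For $\omega$ uniform in $V$, the variables $\zeta$ and $\kappa_i$ would be uniform and independent. By \eqref{dom}, this event therefore contributes, apart from a negligible error,
$$\lesssim\alpha^{-m}q^{11}\cdot q^{1-m}\|\mu_\phi\|_1^{|I|}\lesssim q^{12-\eps m}e_\phi.$$
The sum over $\Xi$ is $O(q^{-1})$.

If $\zeta\ne0$, then $w=h^{-1}\zeta$ is uniform on the $\approx q^{m+a-1}$ nonzero solutions of $\|w\|=\|\zeta\|$ in $W$. Use the coordinates $b_i=w\cdot u_i$, $i\in B$, together with a coordinate $y$ normal to $\Delta$ when $a=1$. Then $\|w\|=b^TQ_{BB}b$ if $a=0$, and $\|w\|=b^TQ_{BB}b+\delta y^2$ with $\delta\ne0$ if $a=1$. Detect the equation with characters and sum over $y$. The trivial character gives zero, because $\mu_\phi$ has sum zero. Hence
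\begin{align*}
|\cP(f_\phi^{\otimes I})(g)|\lesssim{}& q^{-a/2}\sum_{t\ne0}\Bigl|q^{|I|-m}\sum_{b\in\F_q^B}\chi(t\,b^TQ_{BB}b)\prod_{i\in I}\mu_\phi(\kappa_i+b_i)\Bigr|\\
&+q^{1-m}\bigl(2q\|\mu_\phi\|_\infty\bigr)^{|I|},
\end{align*}
where the last term accounts for $w=0$. Fix all variables except $N$ of those in $I$. This shows that the first term is at most $q^{-a/2}\cM_N(\mu_\phi)$. The last term is $O(q^{2-m}\alpha^{-m}e_\phi)$, and its sum over $\Xi$ is $O(q^{-1})$. Since $\E\nu\lesssim1$, Theorem \ref{reduction} follows. \qed

\section{Proof of Lemma \ref{pin}}\label{pinning}

Write $M_P(w)=\E[f(gw)\mid g|_P]$. Let $P\subset P'$ be nondegenerate, with $P'=P\oplus\F_qe$ and $e\perp P$. Suppose that $n=d-\dim P\ge10$ and $w\notin P'$. We claim that, for each value of $g|_P$,
\begin{equation}\label{step}
|M_{P'}(w)-M_P(w)|\le q^{-1}\ \text{ outside conditional probability }O(q^{8-n}).
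\end{equation}
In $U=(g_0P)^\perp$, the vector $x=g_0e$ is uniform on a sphere $\Sigma$. Also $gw=w_0+y$, where $w_0$ is fixed and $y$ is uniform on a sphere $\Sigma'\subset U$ with the origin removed. Given $x$, Witt's theorem shows that $y$ is uniform on $\{y\in\Sigma':x\cdot y=b\}\setminus\F_qx$ for a fixed $b$. The size of this set is $\approx q^{n-2}$ and does not depend on $x$.

Put $F(y)=f(w_0+y)1_{\Sigma'}(y)$. Then
$$\sum_{x\cdot y=b}F(y)=\frac1q\sum_yF(y)+Z(x),\qquad Z(x)=\frac1q\sum_{r\ne0}\chi(-rb)\sum_yF(y)\chi(rx\cdot y).$$
By Plancherel, $\sum_{x\in U}|Z(x)|^2\le q^n\sum F^2\lesssim q^{2n+1}$. Now $M_{P'}(w)$ differs from a constant by $O(q^{2-n}(|Z(x)|+q))$, and $|\Sigma|\approx q^{n-1}$. So its conditional variance is $O(q^{6-n})$, and Chebyshev's inequality gives \eqref{step}.

For $w\ne0$, the variable $M_0(w)$ is the average of $f$ over a sphere centred at $g(0)$. It has mean $1$ and variance $O(q^{2-d}\E f^2)=O(q^{3-d})$. Applying \eqref{step} along an orthogonal basis of $P$, we find that
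\begin{equation}\label{regular}
M_P(w_l)=1+O(q^{-1})\qquad(1\le l\le j)
\end{equation}
outside an event of probability $O(q^{\dim P+8-d})$.

Finally, \eqref{regular} implies the conclusion, by induction on $j$. Condition further on $g|_{P_1}$. By \eqref{step}, the estimate \eqref{regular} persists for $P_1$ and $w_2,\dots,w_j$ outside conditional probability $O(q^{8-n})$. The exceptional event contributes $O(q^{j+8-n})=O(q^{-1})$, because $j\le n-10$. On its complement we apply the induction hypothesis and then average $f(gw_1)$. \qed

\section{Estimation of the quadratic sums: proof of Lemma \ref{oned}}\label{sums}

We use two trilinear estimates. The first is \cite[Theorem 1.1]{PS}, and the second is the case of three sets in \cite[Theorem A]{B09}.

\begin{theorem}[Petridis--Shparlinski]\label{PS}
If $X,Y,Z\subset\F_p^*$ with $|X|\ge|Y|\ge|Z|$, and the weights $a_x,b_y,c_z$ have modulus at most $1$, then
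$$\Bigl|\sum_{X\times Y\times Z}a_xb_yc_z\chi(xyz)\Bigr|\lesssim p^{1/4}|X|^{3/4}|Y|^{3/4}|Z|^{7/8}.$$
\end{theorem}

\begin{theorem}[Bourgain]\label{Bo}
For $0<\delta_0<\frac14$ there is $\delta>0$ with the following property. If $p$ is large, $X,Y,Z\subset\F_p$ each have more than $p^{\delta_0}$ elements, and $|X||Y||Z|>p^{1+\delta_0}$, then $|\E_{X\times Y\times Z}\chi(xyz)|<p^{-\delta}$.
\end{theorem}

The next lemma shows that the large values of $\Psi$ must be multiplicatively related. Suppose that $\|\lambda\|_\infty\le p^{-\sigma}$, and put
$$\beta(t_1,\dots,t_s)=p^{-\sigma}\sum_{z\in\F_p}\prod_{l=1}^s|\widehat\lambda(t_lz)|^2.$$

\begin{lemma}\label{overlap}
Let $N=(J+1)n$ and $0<\tau\le1$. Suppose that $T=\{t\ne0:|\Psi(t)|\ge\tau\}$ is nonempty. There is $T'\subset T$ with $|T'|\ge|T|/J$ such that, for every $s$,
$$(\tau/2)^{s/J}\le\E_{t_1,\dots,t_s\in T'}\min\bigl\{1,\ (2J/\tau)^{4s}\beta(t_1,\dots,t_s)^{n/2}\bigr\}.$$
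\end{lemma}

\begin{proof}
Split the variables into blocks $x,y_1,\dots,y_J$ of length $n$. The cross term between $x$ and $y_j$ in $\Theta$ is $x^TR_jy_j$, with $R_j$ invertible. In this proof, averages over blocks are taken with respect to $\lambda^{\otimes n}$. Put $\rho=(\tau/2J)^4$ and
$$K_t^j(y,y')=\prod_{i=1}^n\bigl|\widehat\lambda\bigl(t(R_j(y-y'))_i\bigr)\bigr|^2,\qquad
G_t^j=\{y:\E_{y'}K_t^j(y,y')\ge\rho\}.$$
Split $\Psi(t)$ according to the first $j$, if any, with $y_j\notin G_t^j$. After the other blocks are fixed, the $j$th piece has the form $\E_{x,y}u(x)v(y)\chi(tx^TR_jy)$, where $|u|,|v|\le1$ and $v$ vanishes on $G_t^j$. By Cauchy--Schwarz in $x$, its squared modulus is at most
$$\E_{y,y'}1[y\notin G_t^j]\,K_t^j(y,y')^{1/2}\le\rho^{1/2}.$$
Hence $|\Psi(t)|\le\prod_j\mathbb P(G_t^j)+\tau/2$. So there is an index $j$ such that $\mathbb P(G_t^j)\ge(\tau/2)^{1/J}$ for all $t$ in a set $T'\subset T$ of size at least $|T|/J$. We drop this index from the notation.

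We have $K_t(y,y')=\langle\omega_t(y),\omega_t(y')\rangle$, where $\omega_t(y)$ is the unit vector $(x,x')\mapsto\chi(t(x-x')^TRy)$ in $L^2(\lambda^{\otimes2n})$. Therefore
\begin{align*}
\rho^s\,\mathbb P\Bigl(\bigcap_lG_{t_l}\Bigr)
&\le\Bigl\langle\E_y\bigotimes_l\omega_{t_l}(y),\ \bigotimes_l\E_{y'}\omega_{t_l}(y')\Bigr\rangle\\
&\le\Bigl(\E_{y,y'}\prod_lK_{t_l}(y,y')\Bigr)^{1/2}\le\beta(t_1,\dots,t_s)^{n/2}.
\end{align*}
The last step holds because $R(y-y')$ takes each value with probability at most $p^{-\sigma n}$. On the other hand, by Jensen's inequality, the average of $\mathbb P(\bigcap_lG_{t_l})$ over $(T')^s$ is at least $(\tau/2)^{s/J}$.
\end{proof}

We also use an elementary fact. If $M$ is a positive integer, $0\le\theta\le1/M$ and $\sum\theta\le1$, then $\theta$ is a convex combination of functions $1_X/M$ with $|X|\le M$. If $\sum\theta=1$, all these sets have size exactly $M$. Let $\lambda'$ be the law of the difference of two independent samples from $\lambda$, so that $\widehat{\lambda'}=|\widehat\lambda|^2$ and $\|\lambda'\|_\infty\le p^{-\sigma}$.

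\begin{proof}[Proof of Lemma \ref{oned}(a)]
Here $\sigma=\frac12$. For $0<\delta\le1$ let $Z_\delta=\{r\ne0:\beta(1,r)\ge\delta\}$. We have
$$\beta(1,r)=\sum_{x,z}\lambda'(x)\theta(z)\chi(rxz),\qquad\theta=p^{-1/2}|\widehat\lambda|^2.$$
Both $\lambda'$ and $\theta$ have sum at most $1$ and values at most $1/M$, where $M=\lfloor\sqrt p\rfloor$. Let $Z\subset Z_\delta$ with $|Z|\le M$. Sum over $r\in Z$, bound the terms with $xz=0$ trivially, and apply Theorem \ref{PS} to the others. This gives
$$\delta|Z|\lesssim|Z|/M+|Z|^{7/8}\lesssim|Z|^{7/8}.$$
So $\min(|Z_\delta|,M)\lesssim\delta^{-8}$. Since $|Z_\delta|\le p\lesssim M^2$, it follows that $|Z_\delta|\lesssim\delta^{-16}$.

Apply Lemma \ref{overlap} with $J=8$, $n=1200$ and $s=2$, and put $\delta=(\tau/16)^{18/n}$. As $\beta(t_1,t_2)=\beta(1,t_2/t_1)$, we obtain
$$(\tau/2)^{1/4}\le\frac{|Z_\delta|}{|T'|}+\frac\tau{16}.$$
Thus $|T|\lesssim\tau^{-1/4-288/n}\le\tau^{-1/2}$. Summing over dyadic values of $\tau$ and using \eqref{easy},
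$$\sum_{t\ne0}|\Psi(t)|\lesssim\max_{t\ne0}|\Psi(t)|^{1/2}\le\bigl(p^{1/2}\|\mu\|_2^2\bigr)^{n/2}\le p^{1/2}\|\mu\|_2^2,$$
since $p^{1/2}\|\mu\|_2^2\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oned}(b)]
Here $\sigma=\frac14+\eps$. Take $\delta$ from Theorem \ref{Bo} with $\delta_0=\eps/4$, and set
$$s=\lceil1/\delta\rceil,\qquad J=\lceil8s/\eps\rceil,\qquad n=\lceil40s/\eps\rceil,\qquad\tau=1/p.$$
It suffices to prove that $|T|\le p^{1/2-\eps}$. Suppose not, take $T'$ from Lemma \ref{overlap}, and let
$$Y=\{z:\E_{t\in T'}|\widehat\lambda(tz)|^2\ge p^{-\delta}\}.$$
The measure $\lambda'$ is a convex combination of uniform measures on sets $X$ of size $\lfloor p^\sigma\rfloor$. If $|Y|\ge p^{1/4+\eps/2}$, then $|X||Y||T'|\gtrsim p^{1+\eps/2}$, and Theorem \ref{Bo} contradicts the definition of $Y$. Hence
$$\E_{t_1,\dots,t_s\in T'}\beta(t_1,\dots,t_s)\le p^{-\sigma}(|Y|+p^{1-\delta s})\le2p^{-\eps/2}.$$
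By Markov's inequality, $\beta\le p^{-\eps/4}$ outside a proportion $2p^{-\eps/4}$ of the tuples. Lemma \ref{overlap} now gives
$$p^{-\eps/8}\lesssim p^{-\eps/4}+p^{4s-\eps n/8},$$
which is false for large $p$.
\end{proof}

\section{Proof of Lemma \ref{isotropic}}\label{lower}

Fix a small $\eps>0$. We construct $A$ with $|A|\ge p^{1/2-4\eps}$ for all large $p$. A \emph{progression} of rank $r$ is a set $X=\{\sum_{i\le r}n_ia_i:|n_i|\le N_i\}\subset\F_p$, with integers $N_i\ge1$. Its $K$-fold sumset has at most $K^r|X|$ elements. All ranks below are bounded independently of $p$.

\medskip\noindent\textbf{Step 1: simultaneous approximation.}
Fix $\eta'>0$, and let $X,X'$ be progressions with $|X||X'|\le p^{1/2-\eps}$. We claim that at least $p^{1/2}$ elements $x\in\F_p$ satisfy
\begin{equation}\label{bohr}
\langle xz\rangle\le\eta'\quad(z\in X),\qquad\langle x^2z\rangle\le\eta'\quad(z\in X').
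\end{equation}
Let $\nu_0$ be the law of $\sum n_ia_i$, with $n_i$ independent and uniform in $[-KN_i,KN_i]$, where $K=\lceil r/\eta'\rceil$. If the first condition fails, then $\langle xa_i\rangle>\eta'/(rN_i)$ for some $i$, and summing a geometric series gives $|\widehat\nu_0(x)|\le\frac12$.

Let $\nu$ be the $2h$-fold convolution of $\nu_0$, with $h=\lceil\log_2p\rceil$. Then $0\le\widehat\nu\le1$, and $\widehat\nu(x)\le p^{-2}$ when the first condition fails. By Cauchy--Schwarz,
$$\nu(0)=\|\nu_0^{*h}\|_2^2\ge(hK)^{-r}|X|^{-1}.$$
Define $\nu'$ from $X'$ in the same way. The bound for Gauss sums gives
$$\sum_x\widehat\nu(x)\widehat{\nu'}(x^2)\ge p\,\nu(0)\nu'(0)-p^{1/2}\ge p^{1/2+\eps-o(1)}.$$
The $x$ that violate \eqref{bohr} contribute at most $1/p$, which proves the claim.

\medskip\noindent\textbf{Step 2: the choice of scales.}
Let $H=\lceil p^\theta\rceil$, with $\theta>0$ to be chosen. Let $R_r$ be the set of values at $(c_1,\dots,c_s)$ of the integer polynomials of degree at most $r$ whose coefficients are at most $H^r$ in absolute value. This is a progression, and $c_jR_rR_{r'}\subset R_{r+r'+1}$ for bounded $r,r'$ and large $p$. The function $\ell(r)=\log_H|R_r|$ is nondecreasing, and $1\le\ell(r)\le(r+1)^{s+1}$ for $r\ge1$.

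Put $C=5^{s+2}$. For each $r'\ge1$ there is $r\ge r'$, bounded in terms of $r',s,\eps$, such that
\begin{equation}\label{scales}
\ell(2r+1)\le C\ell(r),\qquad\ell(r+r'+1)\le(1+\eps)\ell(r).
\end{equation}
Indeed, choose $M$ with $(1+\eps)^M>C$. By the polynomial bound on $\ell$, some $\rho=5^iM(r'+1)$ with $i$ bounded satisfies $\ell(5\rho)\le C\ell(\rho)$. Then one of the numbers $r=\rho+j(r'+1)$, $0\le j<M$, satisfies \eqref{scales}.

Choose $J$ with $(1-1/C)^J\le\eps$. Working upwards, choose $r_1\ge\dots\ge r_J\ge r_{J+1}=1$ so that each pair $(r_j,r_{j+1})$ satisfies \eqref{scales}. The bound on $r_1$ depends only on $s$ and $\eps$. We may therefore fix $\theta=\theta(s,\eps)$ in advance so that $|R_{2r_1+1}|\le p^\eps$. Put $\eta'=\eta\theta^2$.

\medskip\noindent\textbf{Step 3: the construction.}
Starting from $\{0\}$, we build $A=\sum_iR_{\rho_i}x_i$ one summand at a time, maintaining
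\begin{equation}\label{invariant}
|A|=\prod_i|R_{\rho_i}|,\qquad\langle zx_ix_{i'}\rangle\le\eta'\ \text{ for all $i,i'$ and all }z\in R_{\rho_i+\rho_{i'}+1}.
\end{equation}
The first condition allows at most $1/\theta$ summands. The second then gives $\langle c_jxy\rangle\le\eta$ for all $x,y\in A$.

In stage $j=1,\dots,J$ we add summands with $\rho_i=r_j$. Let $p^{\sigma_{j-1}}$ be the size of $A$ at the start of this stage, and let $p^\sigma$ be its current size. We continue as long as
\begin{equation}\label{continue}
\sigma_{j-1}+C(\sigma-\sigma_{j-1})\le\tfrac12-3\eps.
\end{equation}
To see that we can, put $X=\sum_iR_{\rho_i+r_j+1}x_i$ and $X'=R_{2r_j+1}$. By \eqref{scales},
$$\log_p|X|\le(1+\eps)\sigma_{j-1}+C(\sigma-\sigma_{j-1})\le\tfrac12-2\eps,$$
and $|X'|\le p^\eps$. Step 1 gives at least $p^{1/2}$ elements $x$ for which the summand $R_{r_j}x$ preserves the second condition in \eqref{invariant}. The first condition can fail only if $zx\in A-A$ for some nonzero $z\in R_{r_j}-R_{r_j}$. This excludes $O(p^{\sigma+\eps})=o(p^{1/2})$ elements, so a suitable $x$ exists.

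When the stage ends, \eqref{continue} fails. Therefore
$$\tfrac12-3\eps-\sigma_j<(1-1/C)\bigl(\tfrac12-3\eps-\sigma_{j-1}\bigr).$$
After $J$ stages, $|A|\ge p^{1/2-4\eps}$. \qed

\medskip
We end with the example promised in the introduction. Let $q=p^2$ and $k=d-1$, and let $S$ be the reduction of a fixed generic rational Gram matrix. Give $V$ the form $S\oplus(\delta)$, where $\delta$ is a nonsquare in $\F_q$. For a copy of $\Delta$, the identity \eqref{parseval} now holds with an additional term $\delta y^2$ on the right, where $y\in\F_q$.

Take $A=\{1,\dots,\lfloor c\sqrt p\rfloor\}\subset\F_p$ with $c$ small. Choose $\xi$ so that $\|\xi\|$ lies in $\F_p$ and is not a value of the right side of \eqref{parseval} on $A^{k+1}$. A copy in $\{x:\xi\cdot x\in A\}$ would give $\delta y^2\in\F_p^*$. This is impossible, because every element of $\F_p$ is a square in $\F_q$. Hence $\ex(\Delta,V)\gtrsim q^{d-3/4}$.

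\end{document}
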